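\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pp}{\mathbf{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\overline{F}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title[Branching random walk and arbitrary heavy tails]{Branching random walk and arbitrary heavy tails: an explicit scale for the extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
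We consider a supercritical branching random walk with mean offspring $m$ and iid displacements that have no positive exponential moment. No regularity of the displacement law is assumed. Let $S_n$ be the associated random walk. We prove that under the explicit map $t\mapsto-\log(m^n\PP[S_n\ge t]/n)$ the $n$th generation converges to a cluster Cox process, and we characterise all monotone normalisations that give this limit. The convergence holds for every such displacement law if the offspring law has a finite $Z\log^2Z$ moment, and this condition cannot be weakened. The Kesten--Stigum condition suffices if the logarithm of the tail is slowly varying, or regularly varying with index less than one.
\end{abstract}

\maketitle

\section{Introduction}

A branching random walk (BRW) starts from one particle at the origin of $\R$. In each generation every particle is replaced by a random number of children, with mean $m\in(1,\infty)$. Each child is displaced from its parent by an independent copy of a random variable $X$. We are interested in the position $M_n$ of the rightmost particle of generation $n$, and in the particles close to it. What is known about them depends on the growth of the function $L$ given by
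\[
\bF(t)=\PP[X>t]=e^{-L(t)},\qquad t\in\R .
\]

If $L$ grows at least linearly, then under standard assumptions $M_n$ is linear in $n$ with a logarithmic correction. Addario-Berry and Reed~\cite{AR} proved tightness, A\"id\'ekon~\cite{Aid} proved convergence in law, and Madaule~\cite{Mad} found the limiting point process. The case of a Laplace transform that explodes at a positive point is studied in~\cite{BHM,CH}.

If $L$ is regularly varying with index $r\in(0,1)$, then $M_n$ grows polynomially~\cite{Gan,DGH}. For smooth $L$, and centred $X$ with enough moments, Dyszewski and Gantert~\cite{DG} showed that the linearly normalised extremes converge to a cluster Cox process. For $r\ge2/3$ their centring involves the cumulants of $X$. For regularly varying tails the limit law of $M_n$ is due to Durrett~\cite{Dur} and the point process limit to Bhattacharya, Hazra and Roy~\cite{BHR}. General trees in the big jump domain are treated by Maillard~\cite{Mai}.

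The work closest to ours is that of Bhattacharya, Dyszewski, Gantert and Palmowski~\cite{BDGP} on slowly varying $L$. It has two parts. When $L$ is smooth and grows faster than $\log t$, a linear normalisation leads to the cluster Cox process, under a condition on $L'$ and a bound on the left tail. When $X\ge0$ and $L(t)=o(\log t)$, the same limit is stated for the non-linear normalisation $L(\cdot)-n\log m$.

Each of these heavy-tailed results concerns a particular class of tails and has its own normalisation. We show that one formula serves for all of them, and for every other heavy-tailed law. Let $S_n$ be the random walk with steps distributed as $X$. The function $L$ has to be replaced by
\[
L_n(t)=-\log\frac{\PP[S_n\ge t]}{n}.
\]
Then $L_n(M_n)-n\log m$ converges to a randomly shifted Gumbel law, and the extremal process converges to the cluster Cox process. The law of $X$ may have atoms, long gaps and an arbitrary left tail. The walk need not obey the principle of one big jump, and the rightmost particle may owe its position to many large displacements. The factor $1/n$ is nevertheless asymptotically exact.

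For slowly varying $L$ we need only the Kesten--Stigum condition, so no hypothesis of~\cite{BDGP} on the displacements remains beyond slow variation itself. For the whole heavy-tailed class we need a $Z\log^2Z$ moment of the offspring law, and we prove that it is necessary.

Section~\ref{sec:main} contains the set-up and the statements. Section~\ref{sec:rw} deals with the random walk alone, and the theorems are proved in Section~\ref{sec:proofs}. The letter $C$ stands for a finite constant which may change from line to line. It may depend on the offspring law, on the law of $X$ and on parameters that have been fixed, but never on $n$.

\section{Main results}\label{sec:main}

Consider a Galton--Watson tree with generation sizes $Z_n$ and put $m=\EE[Z_1]$. We write $|x|$ for the generation of a particle $x$, $x\le x'$ if $x$ is an ancestor of $x'$ or $x=x'$, and $x\wedge x'$ for the last common ancestor. The particles other than the root carry iid displacements distributed as $X$ and independent of the tree. The position $V(x)$ is the sum of the displacements along the ancestral line of $x$, and $M_n=\max_{|x|=n}V(x)$, with $\max\emptyset=-\infty$.

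\begin{assumption}\label{as:1}
We have $1<m<\infty$, and $\EE[e^{\theta X}]=\infty$ for every $\theta>0$.
\end{assumption}

\begin{assumption}\label{as:2}
One of the following holds.
\begin{itemize}
\item[(A)] $\EE[Z_1(\log^+Z_1)^2]<\infty$.
\item[(B)] $\EE[Z_1\log^+Z_1]<\infty$, and $L$ is regularly varying with index $r\in[0,1)$.
\end{itemize}
\end{assumption}

Let $W=\lim_n m^{-n}Z_n$. By the Kesten--Stigum theorem (see~\cite{LPP}), $\EE[W]=1$ and $W>0$ almost surely on survival if $\EE[Z_1\log^+Z_1]<\infty$. Otherwise $W=0$.

Point processes are regarded as random Radon measures on $(-\infty,\infty]$ with the vague topology. Their weak convergence, denoted by $\Rightarrow$, is equivalent to convergence of the Laplace functionals on the set $C_c^+$ of non-negative continuous functions with compact support~\cite[Proposition 3.19]{Res}.

The limit will be the one that appears in~\cite{DG,BDGP}. Put $v=\sum_{\ell\ge0}m^{-\ell}\PP[Z_\ell>0]$ and let $T_i$ be iid with $\PP[T_i=j]=v^{-1}\sum_{\ell\ge0}m^{-\ell}\PP[Z_\ell=j]$ for $j\ge1$. Let $\{\zeta_i\}$ be a Poisson process with intensity $e^{-y}\ud y$. Take these objects and $W$ independent and set
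\[
\Pp=\sum_iT_i\,\delta_{\zeta_i+\log(vW)},
\]
which is the null measure if $W=0$. The Laplace functional of $\Pp$ at $f$ equals $\EE[e^{-WI}]$, where
\begin{equation}\label{eq:I}
I=\sum_{\ell\ge0}m^{-\ell}I_\ell,\qquad I_\ell=\int\phi_\ell(f(y))e^{-y}\ud y,\qquad \phi_\ell(u)=1-\EE[e^{-uZ_\ell}].
\end{equation}

Let $S_n=X_1+\dots+X_n$ with $X_i$ iid copies of $X$, and write
\[
\pi_n(t)=\PP[S_n\ge t],\qquad \Lambda_n(t)=\frac{m^n}{n}\pi_n(t).
\]
Thus $L_n(t)-n\log m=-\log\Lambda_n(t)$.

\begin{thm}[The explicit scale]\label{thm:main}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold.
\begin{itemize}
\item[(i)] We have $\sum_{|x|=n}\delta_{L_n(V(x))-n\log m}\Rightarrow\Pp$.
\item[(ii)] We have
\[
\sup_{t\in\R}\Big|\PP[M_n<t]-\EE\Big[\exp\Big\{-vW\frac{m^n}{n}\PP[S_n\ge t]\Big\}\Big]\Big|\to0 .
\]
\item[(iii)] For non-decreasing maps $g_n\colon\R\to\R$, the convergence $\sum_{|x|=n}\delta_{g_n(V(x))}\Rightarrow\Pp$ holds if and only if
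\begin{equation}\label{eq:crit}
\frac{m^n}{n}\PP[g_n(S_n)>y]\to e^{-y}\qquad\text{for all }y\in\R .
\end{equation}
\end{itemize}
\end{thm}

Part (iii) turns the validity of any proposed normalisation, linear or not, into a question about a single random walk. The moment condition in (B) is exactly what makes $\Pp$ non-trivial. The condition in (A) is optimal too, for the following reason.

\begin{thm}[Sharpness of the moment condition]\label{thm:sharp}
Fix an offspring law with $1<m<\infty$ and $\EE[Z_1(\log^+Z_1)^2]=\infty$. Then there are a random variable $X\ge0$ satisfying Assumption~\ref{as:1} and a sequence $n_i\to\infty$ such that $L_{n_i}(M_{n_i})-n_i\log m\to-\infty$ in probability.
\end{thm}

Hence, for an offspring law satisfying the Kesten--Stigum condition, Theorem~\ref{thm:main}(i) holds for all heavy-tailed displacements if and only if (A) holds. When (A) fails, we do not determine all the displacement laws outside (B) for which it survives.

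Under mild regularity $L_n$ may be replaced by $L$, and the normalisations of~\cite{BDGP} reappear.

\begin{cor}[Regular log-slowly varying tails]\label{cor}
Let $1<m<\infty$ and $\EE[Z_1\log^+Z_1]<\infty$. Suppose that $\bF(t)\sim ce^{-L_0(t)}$, where $c>0$, $L_0$ is slowly varying and eventually non-decreasing, and $t^{-\xi}L_0(t)$ is eventually non-increasing for some $\xi\in(0,1)$. Suppose also that $\PP[X<-t]\le t^{-\eps}$ for some $\eps>0$ and all large $t$. Then
\[
\sum_{|x|=n}\delta_{L(V(x))-n\log m}\Rightarrow\Pp .
\]
If moreover $a_n>0$ and $m^n\bF(b_n+a_ny)\to e^{-y}$ for all $y$, then $\sum_{|x|=n}\delta_{(V(x)-b_n)/a_n}\Rightarrow\Pp$.
\end{cor}

This contains the suplogarithmic theorem of~\cite{BDGP}, without its condition involving $\sqrt{\log\log L}$. It also covers functions $L$ that oscillate between the two regimes considered there.

Some regularity is needed for the scale $L$. The law with $L(t)=\lfloor\log\log t\rfloor$ for $t\ge e$, and $L=0$ elsewhere, meets the hypotheses of the sublogarithmic theorem of~\cite{BDGP} as stated. But $L(M_n)-n\log m$ then lives on a translate of $\mathbb Z$ and cannot have a continuous limit law. Theorem~\ref{thm:main} does apply to this example.

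Let us describe the proof. Condition the walk on $S_n\ge t$, where $\Lambda_n(t)$ is of order one, and place its steps on a circle. We show that, with high probability, exactly one of the $n$ rotations ends with a large step and has no final segment that a relative could easily outperform. This accounts for the factor $1/n$. The particles whose displacements form such a rotation become a Cox process in the limit, and their descendants form the clusters.

Rotations were used for light-tailed BRW in~\cite{AR}. There one compares the path with a straight line and applies the classical cycle lemma. In our setting the barrier is an irregular curve, and the distance to it is only superadditive along the path. The required ballot estimate is therefore proved by a bootstrap (Lemma~\ref{lem:ballot}). The description of the clusters by the descendants of a large jump comes from~\cite{Dur,BHR,BDGP}. Splitting a path at its worst point, and conditioning on an early generation, are devices used in~\cite{Aid}.

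\section{Random walk estimates}\label{sec:rw}

Assumption~\ref{as:1} is in force throughout this section. Cram\'er's theorem states that $n^{-1}\log\pi_n(Kn)\to\inf_{\theta\ge0}(\log\EE[e^{\theta X}]-\theta K)$ for every law on $\R$, see~\cite{CP}. In our case this gives
\begin{equation}\label{eq:cramer}
\pi_n(Kn)=e^{-o(n)}\qquad\text{for every }K\in\R .
\end{equation}
Also, for all $c,\eps>0$ and all sufficiently large $K$,
\begin{equation}\label{eq:few}
\PP\big[\#\{i\le n:|X_i|>K\}>\eps n\big]\le2^n\PP[|X|>K]^{\eps n}\le e^{-cn},\qquad n\ge1 .
\end{equation}

\subsection{A ratio limit theorem}

\begin{lem}\label{lem:ratio}
Let $c,K>0$ and $d\in\mathbb Z$. Then $\pi_{n+d}(t+u)/\pi_n(t)\to1$ as $n\to\infty$, uniformly in $|u|\le K$ and in all $t$ with $\pi_n(t)\ge e^{-cn}$.
\end{lem}

\begin{proof}
Call a sequence $(t_n)$ admissible if $\pi_n(t_n)\ge e^{-cn}$ for some $c$ and all large $n$. By monotonicity it is enough to treat a fixed $u$ and an admissible sequence.

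We first claim that, for every $K>0$,
\begin{equation}\label{eq:linear}
\pi_n(t_n-Kn)\le e^{o(n)}\pi_n(t_n).
\end{equation}
Choose $K_0$ as in~\eqref{eq:few} for the parameters $c+1$ and $1/2$. Put $K'=K+K_0$ and $j=\lceil\delta n\rceil$, where $0<\delta<1/4$. If at least $n/2$ steps lie in $[-K_0,K_0]$, we may delete $j$ of them. Therefore
\[
\pi_n(t_n-Kn)\le e^{-(c+1)n}+\binom nj\pi_{n-j}(t_n-K'n)\le e^{-(c+1)n}+\binom nj\frac{\pi_n(t_n)}{\pi_j(K'n)} .
\]
The denominator is $e^{-o(n)}$ by~\eqref{eq:cramer}, and~\eqref{eq:linear} follows on letting $\delta\to0$.

Next fix a Borel set $U$ and $\eps>0$. Take $K$ such that $\PP[|X|>K]\le\eps$ and~\eqref{eq:few} holds for $c+1$ and $\eps$. Condition on the places and values of the steps outside $[-K,K]$. If there are at most $\eps n$ such steps, the conditional mean of $\#\{i\le n:X_i\in U\}$ is within $2\eps n$ of $n\PP[X\in U]$. On $\{S_n\ge t_n\}$ these steps add up to at least $t_n-Kn$, which in turn forces $S_n\ge t_n-2Kn$. Hoeffding's inequality now gives
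\[
\PP\Big[S_n\ge t_n,\ \big|\#\{i\le n:X_i\in U\}-n\PP[X\in U]\big|>3\eps n\Big]\le e^{-(c+1)n}+2e^{-2\eps^2n}\pi_n(t_n-2Kn).
\]
By~\eqref{eq:linear} this is $o(\pi_n(t_n))$. By exchangeability, $\PP[X_1\in U\mid S_n\ge t_n]\to\PP[X\in U]$.

With respect to the law of $X$, this conditional law has the non-decreasing density $u\mapsto\pi_{n-1}(t_n-u)/\pi_n(t_n)$. Fix $u_0$ with $\PP[X\le u_0]>0$. Taking $U=(-\infty,u]$ and $U=[u,\infty)$ we get
\begin{equation}\label{eq:gibbs}
\pi_{n-1}(t_n-u)\sim\pi_n(t_n)\qquad\text{for all }u\ge u_0 .
\end{equation}
For $u>0$ the sequence $t_n-u$ is admissible, so $\pi_n(t_n-u)\sim\pi_{n-1}(t_n-u-u_0)\sim\pi_n(t_n)$. The sequence $t_n+u$ is admissible as well, because $\pi_n(t_n+u)\ge\pi_{n-1}(t_n-u_0)\PP[X\ge u_0+u]$. This settles the case $d=0$. Applying~\eqref{eq:gibbs} to $t_n+u_0$ gives $\pi_{n-1}(t_n)\sim\pi_n(t_n)$. Since $\pi_{n+1}(t_n)\ge\PP[X\ge0]\pi_n(t_n)$, this relation can be iterated in both directions.
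\end{proof}

We note two consequences. First, for every $\lambda>0$ there are $t_n$ with $\Lambda_n(t_n)\to\lambda$. Indeed, $t_n=\sup\{t:\Lambda_n(t)\ge\lambda\}$ satisfies $\Lambda_n(t_n+1)\le\lambda\le\Lambda_n(t_n)$. For any sequence with $\Lambda_n(t_n)\to\lambda$,
\begin{equation}\label{eq:shift}
\Lambda_{n-d}(t_n+u)\to m^{-d}\lambda,\qquad d\in\mathbb Z,\ u\in\R .
\end{equation}
Second, for fixed $d$,
\begin{equation}\label{eq:compare}
\Lambda_{j+d}(t)\le C\big(\Lambda_j(t)+m^{-j}\big)\qquad\text{for all }t\in\R\text{ and }j,\,j+d\ge1 .
\end{equation}
This is trivial for bounded $j$. For large $j$ it follows from the lemma if $\pi_j(t)\ge m^{-2j}$. Otherwise $t>t_0=\sup\{u:\pi_j(u)\ge m^{-2j}\}$, and $\pi_{j+d}(t)\le\pi_{j+d}(t_0)\le2\pi_j(t_0+1)\le2m^{-2j}$.

\subsection{A ballot estimate}

A \emph{word} is a finite sequence $w$ of real numbers, called letters. We write $|w|$ for its length, $s(w)$ for the sum of its letters and $AB$ for the concatenation of $A$ and $B$. Words and suffixes are non-empty unless we say otherwise. On words of length $j$ consider the measure
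\[
\mu_j=m^j\,\PP[(X_1,\dots,X_j)\in\cdot\,],
\]
so that $\mu_{i+j}=\mu_i\otimes\mu_j$. Define
\[
Y(w)=\log\big(\tfrac12\Lambda_{|w|}(s(w))\big),\qquad H(w)=\max\{Y(B):B\text{ is a suffix of }w\},
\]
where $w$ counts as a suffix of itself. Informally, $Y(B)$ measures how easily a BRW can travel the distance $s(B)$ in $|B|$ generations.

We have $\pi_{i+j}(t+t')\ge\pi_i(t)\pi_j(t')$ and $i+j\le2ij$. Moreover $\PP[\pi_j(S_j)\le u]\le u$. Hence
\begin{equation}\label{eq:super}
Y(AB)\ge Y(A)+Y(B),\qquad \mu_j(Y\le z)\le2je^z .
\end{equation}
The first inequality, applied to the suffixes of $A$, gives the second of the relations
\begin{equation}\label{eq:H}
H(B)\le H(AB),\qquad H(A)\le H(AB)-Y(B).
\end{equation}
For $|w|=n$ and $0\le a<n$ write $w=A_aB_a$ with $|A_a|=a$, the word $A_0$ being empty. The $n$ words $B_aA_a$ are the \emph{rotations} of $w$, and they are always counted with multiplicity. Both $Y$ and $\mu_n$ are invariant under permutations of the letters. Let $N_h(w)$ be the number of rotations of $w$ with $H\le h$.

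\begin{lem}\label{lem:ac}
For all integers $n,R\ge1$ and all real $k\ge1$ and $|z|\le k$,
\[
\sum_{R\le a<2R,\ a\le n/2}\mu_n\big(Y\le z,\ |Y(A_a)|\le k\big)\le Ck\sqrt R\;ne^z .
\]
\end{lem}

\begin{proof}
If $k\ge\sqrt R$, use~\eqref{eq:super}. So we may assume $|z|\le k<\sqrt R\le n$. Call a letter large if it exceeds $K$, and small otherwise. By~\eqref{eq:few} we can fix $K$ so that the words with more than $n/2$ large letters have $\mu_n$-measure at most $e^{-n}\le e^z$. They contribute at most $ne^z$ to the sum.

Condition on the ordered list of large letters, of length $D\le n/2$, and on the ordered list of small letters. These lists determine $Y(w)$, and the places of the large letters form a uniform $D$-subset of $\{1,\dots,n\}$. Let $D_a$ be the number of large letters in $A_a$. Then $Y(A_a)=y(D_a,a-D_a)$, where $y(b,j)$ is the value of $Y$ on the first $b$ large letters together with the first $j$ small ones.

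By~\eqref{eq:cramer} there is $j_0$ such that every word of $i\ge j_0$ small letters has $Y\ge\frac i2\log m$. By~\eqref{eq:super}, $y(b,j+i)\ge y(b,j)+\frac i2\log m$ for $i\ge j_0$. So for each $b$ there are at most $Ck$ values of $j$ with $|y(b,j)|\le k$.

With $q=D/n\le1/2$ and $a\le n/2$, the conditional law of $D_a$ satisfies
\[
\PP[D_a=b]=\PP[\Bin(a,q)=b]\,\frac{\PP[\Bin(n-a,q)=D-b]}{\PP[\Bin(n,q)=D]}\le\frac C{\sqrt{1+b}} .
\]
Indeed, the fraction is bounded by Stirling's formula. The first factor is at most $C/\sqrt{1+aq}$, which suffices if $b\le2aq$. If $b>2aq$, it is at most $2/b$ by Chebyshev's inequality.

The conditional expected number of $a$ in the range of summation with $|Y(A_a)|\le k$ is thus at most $Ck\sum_{b<2R}(1+b)^{-1/2}\le Ck\sqrt R$. Integrate this over $\{Y\le z\}$ and use~\eqref{eq:super}.
\end{proof}

The next lemma gains a factor $1/n$ over~\eqref{eq:super}.

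\begin{lem}\label{lem:ballot}
For $n\ge1$, $h\ge1$ and $|z|\le h$ put
\[
G=\mu_n(Y\le z,\ H\le h),\qquad J_a=\mu_n\big(Y\le z,\ H(A_a)\le h,\ H(B_a)\le h\big),\quad 1\le a<n.
\]
There is a constant $C$, independent of $n,h,z$ and of the integer $R\ge1$, such that
\begin{gather}
G\le Ch^2e^z,\label{eq:ballot0}\\
\sum_{R\le a\le n-R}J_a\le Ce^z(h+\log R)^5R^{-1/2},\label{eq:tie}\\
\int_{\{Y\le z\}}N_h^2\,\ud\mu_n\le Cnh^5e^z .\label{eq:second}
\end{gather}
\end{lem}

\begin{proof}
If $w$ and its rotation $B_aA_a$ both have $H\le h$, then so do $A_a$ and $B_a$. By rotation invariance,
\begin{equation}\label{eq:moments}
\int_{\{Y\le z\}}N_h\,\ud\mu_n=nG,\qquad \int_{\{Y\le z\}}N_h^2\,\ud\mu_n\le n\Big(G+\sum_{a=1}^{n-1}J_a\Big).
\end{equation}
The Cauchy--Schwarz inequality and~\eqref{eq:super} yield
\begin{equation}\label{eq:CS}
G^2\le2e^z\Big(G+\sum_{a=1}^{n-1}J_a\Big).
\end{equation}
Fix $n_0$ and let $\beta$ be the least number $\ge2$ such that~\eqref{eq:ballot0} holds with $C=\beta$ for all $n\le n_0$ and all $h,z$ as above. By~\eqref{eq:super}, $\beta\le2n_0$. We will bound $\beta$ independently of $n_0$. In what follows $n\le n_0$, and constants do not depend on $n_0$ or $\beta$.

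\emph{Step 1: domination.} For a word of length $j\le n_0$ put
\[
\rho(w)=\min\Big\{1,\ \frac{\beta\max\{h,|Y(w)|\}^2}{2j}\Big\}.
\]
On $\{Y\le h\}$ this is a non-decreasing function of $s(w)$. We claim that for every $t$,
\begin{equation}\label{eq:dom}
\mu_j(H\le h,\ s\ge t)\le\int_{\{Y\le h,\ s\ge t\}}\rho\,\ud\mu_j .
\end{equation}
Let $y=\log(\Lambda_j(t)/2)$, so that $\mu_j(s\ge t)=2je^y$. If $y\le h$, the left side is at most
\[
\min\{2je^y,\ \beta\max\{h,|y|\}^2e^y\}.
\]
This is $\mu_j(s\ge t)$ times the value of $\rho$ at $s=t$, and~\eqref{eq:dom} follows. For the remaining $t$ it follows by monotone convergence, as both sides only involve words with $Y\le h$. For the same reason~\eqref{eq:dom} extends to open half-lines.

The set $\{Y\le z\}$ is an upper half-line in $s(A_a)+s(B_a)$. Applying~\eqref{eq:dom} to one factor at a time, we obtain
\begin{equation}\label{eq:Ja}
J_a\le\int_{\{Y\le z,\ Y(A_a)\le h,\ Y(B_a)\le h\}}\rho(A_a)\rho(B_a)\,\ud\mu_n .
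\end{equation}

\emph{Step 2: a dyadic block.} Let $R\le a<2R$, $a\le n/2$, and put $k=4(h+\log R+\log\beta)$. Where both $Y(A_a)$ and $Y(B_a)$ are at least $-k$, the integrand in~\eqref{eq:Ja} is at most $\min\{1,\beta k^2/R\}\,\beta k^2/n$. For this part we use Lemma~\ref{lem:ac}.

Where the smaller of the two values lies in $[-k-i-1,-k-i)$, $i\ge0$, the integrand is at most $\beta^2(k+i+1)^4/(4a(n-a))$. By~\eqref{eq:super} this region has measure at most $8a(n-a)e^{h-k-i}$. All these regions together contribute at most $C\beta^2e^{h-k/2}=Ce^{-h}R^{-2}\le Ce^zR^{-2}$ to $J_a$. Hence
\begin{equation}\label{eq:dyadic}
\sum_{R\le a<2R,\ a\le n/2}J_a\le Ce^z\Big(\beta k^3\sqrt R\,\min\Big\{1,\frac{\beta k^2}R\Big\}+\frac1R\Big).
\end{equation}

\emph{Step 3: the bootstrap.} Sum~\eqref{eq:dyadic} over $R=1,2,4,\dots$ and use $J_a=J_{n-a}$. For $R\le\beta h^2$ we have $k\le Ch\log\beta$, and we bound the minimum by $1$. For $R>\beta h^2$ we have $k\le C(h\log\beta+\log(R/\beta h^2))$, and we bound the minimum by its second entry. The two sums are geometric up to logarithmic factors, and we get
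\[
\sum_{a=1}^{n-1}J_a\le Ce^z\beta^{3/2}h^4(\log\beta)^5 .
\]
By~\eqref{eq:CS}, $G\le C\beta^{3/4}(\log\beta)^{5/2}h^2e^z$. The minimality of $\beta$ gives $\beta\le\max\{2,C\beta^{3/4}(\log\beta)^{5/2}\}$. So $\beta$ is bounded uniformly in $n_0$, which proves~\eqref{eq:ballot0}. Summing~\eqref{eq:dyadic} over $R,2R,4R,\dots$ now gives~\eqref{eq:tie}, and~\eqref{eq:second} follows from~\eqref{eq:moments}.
\end{proof}

By increasing $h$ if necessary, we deduce from~\eqref{eq:ballot0} that for all $j\ge1$, $h\ge1$ and $z\in\R$,
\begin{equation}\label{eq:ballot}
\mu_j(H\le h,\ Y\le z)\le C(h+|z|)^2e^z,\qquad \mu_j(H\le h)\le Ch^2e^h .
\end{equation}

\subsection{Rotations of a large deviation}\label{sec:rot}

Fix $\lambda>0$ and $t_n$ with $\Lambda_n(t_n)\to\lambda$. Put $z=\log\lambda$ and
\[
E_n=\{w:|w|=n,\ s(w)\ge t_n\},\qquad \nu_n=\tfrac1n\,\mu_n(\,\cdot\cap E_n).
\]
The total mass of $\nu_n$ tends to $\lambda$. We only consider $n$ so large that $Y\le z$ on $E_n$, and constants may depend on $\lambda$. For every measurable set $\cD$ of words,
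\begin{equation}\label{eq:cyc}
\mu_n(\cD\cap E_n)=\int\#\{\text{rotations of }w\text{ in }\cD\}\,\nu_n(\ud w).
\end{equation}
The following lemma takes the place of the cycle lemma.

\begin{lem}\label{lem:cycle}
For every $\eps>0$ there is $h_0\ge1+2|z|$ with the following property. Outside a rotation invariant set of $\nu_n$-measure at most $\eps$, we have $N_{h_0}(w)\ge1$, and every rotation of $w$, written in any way as $AB$, satisfies
\begin{equation}\label{eq:stable}
H(BA)<H(B)\qquad\text{or}\qquad H(BA)\le\max\big\{h_0,\ H(A),\ 2(Y(A)+H(B))\big\}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that~\eqref{eq:stable} fails, and put $y=H(BA)$ and $k=\lceil y\rceil$. Since $y>H(A)$ and $y>z\ge Y(BA)$, we can write $B=B''B'$ with $Y(B'A)=y$. By~\eqref{eq:super} and~\eqref{eq:H}, the five words $A,B,B',B'',B'A$ all have $H\le k$, and $Y(B'')\le z-y$. Also $Y(A)+Y(B')\le Y(A)+H(B)<y/2$. Thus
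\begin{equation}\label{eq:defect}
Y(A)+Y(B'')+Y(B')\le z-(k-1)/2 .
\end{equation}

Call a word short if its length is less than $k^{14}$. Suppose first that one of the pairs $(A,B)$ and $(B'',B'A)$ contains no short word. By~\eqref{eq:cyc} and~\eqref{eq:tie}, the set of $w$ for which this can happen has $\nu_n$-measure at most $Ck^5k^{-7}$.

Otherwise two of the words $A,B'',B'$ are short. Indeed, either $B$ is short, or $A$ is short together with one of $B''$ and $B'A$. This leaves at most $3k^{28}$ choices for the three lengths. By~\eqref{eq:ballot}, $\int_{\{H\le k\}}e^{-0.9Y}\ud\mu_j\le Ck^2e^{0.1k}$ for every $j$. By~\eqref{eq:defect}, Markov's inequality and~\eqref{eq:cyc}, this case has $\nu_n$-measure at most
\[
Ck^{28}e^{-0.45k}\big(k^2e^{0.1k}\big)^3=Ck^{34}e^{-0.15k}.
\]
Both bounds are summable in $k>h_0$. So~\eqref{eq:stable} holds outside a set of measure $\eps$ if $h_0$ is large.

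Take a word outside this set and choose a rotation $w'$ that minimises $H$. If $H(w')>h_0$, write $w'=AB$ with $Y(B)=H(w')$. Then $H(B)=H(w')\le H(BA)$, $H(A)\le0$ and $Y(A)+H(B)\le z$. Now~\eqref{eq:stable} gives $H(w')\le H(BA)\le h_0$, a contradiction.
\end{proof}

For $h,K\ge1$ define
\[
\cR^{h,K}=\{w:\ H(w)\le h,\ \text{the last letter of }w\text{ exceeds }K\}.
\]
Every suffix of a word in $\cR^{h,K}$ belongs to $\cR^{h,K}$.

\begin{lem}\label{lem:last}
Given $h\ge1$ and $\eps>0$, there are $h_1,\ell_0,K_0$ such that the following holds for every $K$ and all sufficiently large $n$. Apart from a set of $\mu_n$-measure at most $\eps$, each $w\in E_n$ with $H(w)\le h$ has the form $AB$, where $A\in\cR^{h_1,K}$ and $B$ is a possibly empty word of fewer than $\ell_0$ letters, all in $[-K_0,K_0]$.
\end{lem}

\begin{proof}
Fix $\ell\ge1$ and $\cD\subseteq(-\infty,K]^\ell$. Let $AB\in E_n$ with $H(AB)\le h$ and $B\in\cD$. Then $Y(B)\le h$ and $H(A)\le h+|Y(B)|$. Moreover $s(A)\ge t_n-\ell K$, so that $Y(A)\le z-\ell\log m$ for large $n$, by~\eqref{eq:shift}. Integrate over $A$ using~\eqref{eq:ballot}. The words under consideration have $\mu_n$-measure at most
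\[
C\,\EE\big[(h+\ell+|Y(B)|)^2;\ Y(B)\le h,\ B\in\cD\big],\qquad B=(X_1,\dots,X_\ell),
\]
with $C$ independent of $K$ and $\ell$. Since $\PP[Y(B)\le y]\le2\ell m^{-\ell}e^y$, this is at most $C_h\ell^3m^{-\ell}$ even without the restriction $B\in\cD$.

So for large $\ell_0$, the words with no letter above $K$ among the last $\ell_0$ have measure at most $\eps/2$. Next take $\cD=(-\infty,K]^\ell\setminus[-K_0,K_0]^\ell$ for $1\le\ell<\ell_0$. By dominated convergence these sets contribute at most $\eps/2$ in total if $K_0$ is large, and this choice of $K_0$ does not depend on $K$.

Cut each remaining word after its last letter above $K$. If the suffix $B$ so obtained is non-empty, $Y(B)$ is bounded below in terms of $\ell_0$ and $K_0$. Hence $H(A)\le h-Y(B)\le h_1$ for a suitable $h_1\ge h$.
\end{proof}

\begin{lem}\label{lem:one}
Let $N^{h,K}(w)$ be the number of rotations of $w$ in $\cR^{h,K}$. Then
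\begin{align}
\lim_{K\to\infty}\limsup_{n\to\infty}\int(N^{h,K}-1)^+\,\ud\nu_n&=0\qquad\text{for every }h,\label{eq:atmost}\\
\lim_{h\to\infty}\sup_K\,\limsup_{n\to\infty}\nu_n(N^{h,K}=0)&=0 .\label{eq:atleast}
\end{align}
\end{lem}

\begin{proof}
We may assume $h\ge|z|$. As in~\eqref{eq:moments},
\[
\int N^{h,K}(N^{h,K}-1)\,\ud\nu_n\le\sum_{a=1}^{n-1}\mu_n\big(E_n,\ A_a\in\cR^{h,K},\ B_a\in\cR^{h,K}\big).
\]
The terms with $R\le a\le n-R$ are controlled by~\eqref{eq:tie}. By~\eqref{eq:ballot}, each of the other terms is at most $Cm^R\bF(K)h^2e^h$. Letting $K\to\infty$ and then $R\to\infty$ gives~\eqref{eq:atmost}.

Now fix $\eps$, take $h_0$ from Lemma~\ref{lem:cycle}, and apply Lemma~\ref{lem:last} with $h=h_0$. By~\eqref{eq:cyc}, outside a set of $\nu_n$-measure $2\eps$ there is a rotation $AB$ with $H(AB)\le h_0$ and $A\in\cR^{h_1,K}$. If $B$ is empty, this rotation lies in $\cR^{h_1,K}$. Otherwise~\eqref{eq:stable} shows that $BA\in\cR^{2(h_0+h_1),K}$. As $h_0$ and $h_1$ do not depend on $K$, this proves~\eqref{eq:atleast}.
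\end{proof}

From now on Assumption~\ref{as:2} is in force too. Put $p=2$ in case (A) and $p=1$ in case (B). The next lemma is the only place where regular variation enters the proof of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:green}
For every $\eps>0$ there are $C_\eps$ and rotation invariant sets $E_n'\subseteq E_n$ such that, for large $n$, $\nu_n(E_n\setminus E_n')\le\eps$ and $\int_{E_n'}N_k\,\ud\nu_n\le C_\eps k^p$ for all $k\ge1$.
\end{lem}

\begin{proof}
In case (A) take $E_n'=E_n$ and use~\eqref{eq:cyc} and~\eqref{eq:ballot}. In case (B) fix $\eta\in(0,1)$ and put
\[
\delta=\eta/20,\qquad y_n=\inf\{y:L(y)\ge(1-\delta)n\log m\}.
\]
Then $\bF(y_n)\le m^{-(1-\delta)n}$ and $L(y_n)\sim(1-\delta)n\log m$. We first show that
\begin{equation}\label{eq:big}
\PP\big[S_n\ge t_n,\ \max_{i\le n}X_i\le y_n\big]=o(m^{-n}).
\end{equation}
The inequality $\pi_n(t_n)\ge\bF(t_n)\pi_{n-1}(0)$ and~\eqref{eq:cramer} give $L(t_n)\ge(1-o(1))n\log m$. Choose $\kappa$ with $\kappa^r<1/(1-\delta)<\kappa$. By regular variation, $t_n\ge\kappa y_n$ for large $n$. Choose $\gamma<1$ with $\gamma\kappa(1-\delta)>1$ and let $\theta_n=\gamma L(y_n)/y_n$, which tends to $0$.

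By Potter's bounds~\cite[Theorem 1.5.6]{BGT} there is $u_0>0$ with $\theta_nu\le\sqrt\gamma\,L(u)$ for $u_0\le u\le y_n$. For such $u$ and $c=(1-\sqrt\gamma)/2$ we have $\theta_nu-L(u)\le-c\theta_nu-cL(u)$. Consequently
\[
\EE[e^{\theta_nX};X\le y_n]\le1+\int_0^{y_n}\theta_ne^{\theta_nu-L(u)}\ud u\le e^{\theta_nu_0}+\int_0^\infty e^{-cu-cL(u/\theta_n)}\ud u\to1 .
\]
The probability in~\eqref{eq:big} is therefore at most $e^{-\theta_nt_n+o(n)}$, which proves~\eqref{eq:big}.

Call a word $A$ costly if $|A|\ge R$ and $\pi_{|A|}(s(A))\le m^{-|A|/2}$, where $R$ is chosen below. Let $E_n'$ consist of the words in $E_n$ having a rotation whose last letter exceeds $y_n$ and which has no costly proper prefix. For that rotation,
\[
H(B_aA_a)\ge Y(A_a)\ge\tfrac a2\log m-\log(2a),\qquad R\le a<n .
\]
Thus $N_k\le R+Ck$ on $E_n'$, and it remains to bound $\nu_n(E_n\setminus E_n')$.

Place $X_1,\dots,X_{n-1}$ on a circle, and let $Q$ be the number of places at which a costly arc begins. Selecting such arcs greedily, longest first, gives disjoint costly arcs of total length at least $Q/3$. Given disjoint arcs of total length $T$ are all costly with probability at most $m^{-T/2}$. A union bound over the families of arcs gives
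\[
\PP[Q>\eta(n-1)]\le m^{-\eta(n-1)/12}\Big(1+\sum_{a\ge R}m^{-a/4}\Big)^{n-1}\le m^{-\eta(n-1)/13}
\]
if $R$ is large. By~\eqref{eq:big}, \eqref{eq:cyc} and invariance under rotations of the first $n-1$ steps,
\begin{align*}
\nu_n(E_n\setminus E_n')&\le o(1)+m^n\,\EE\Big[\frac Q{n-1};\ S_n\ge t_n,\ X_n>y_n\Big]\\
&\le o(1)+\eta\, m^n\PP[S_n\ge t_n,\ X_n>y_n]+m^{\delta n}m^{-\eta(n-1)/13}.
\end{align*}
Finally $n\PP[S_n\ge t_n,X_n>y_n]\le\pi_n(t_n)+n^2\bF(y_n)^2$. So the right side is at most $\eta\lambda+o(1)$, and $\eta$ is arbitrary.
\end{proof}

Define
\[
\psi(u)=\frac1m\EE\big[Z_1\min\{1,Z_1u\}\big],\qquad \psi_k=\psi(e^{-k/2}).
\]
The function $\psi$ is non-decreasing and concave, and $\psi(0+)=0$. Since $\sum_{k\ge1}k^{p-1}\min\{1,Z_1e^{-k/2}\}\le C(1+\log^+Z_1)^p$, Assumption~\ref{as:2} and summation by parts give
\begin{equation}\label{eq:psi}
\sum_{k\ge1}\psi_k<\infty,\qquad\sum_{k\ge1}k^p(\psi_{k-1}-\psi_k)<\infty .
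\end{equation}

\begin{lem}\label{lem:repel}
For every $h\ge1$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{E_n\cap\{H\le h\}}\min\Big\{1,\sum_{a=R}^{n-R}\psi\big(e^{Y(B_a)/2}\big)\Big\}\,\ud\mu_n=0 .
\]
\end{lem}

\begin{proof}
We may assume $h\ge|z|$. By rotation invariance and~\eqref{eq:second}, every rotation invariant function $\chi$ with values in $[0,1]$ satisfies
\begin{equation}\label{eq:transfer}
\int_{E_n\cap\{H\le h\}}\chi\,\ud\mu_n=\int N_h\chi\,\ud\nu_n\le C_h\Big(\int\chi\,\ud\nu_n\Big)^{1/2}.
\end{equation}
Fix $\eps$ and let $E_n''$ be the set $E_n'$ with the exceptional set of Lemma~\ref{lem:cycle} removed. By~\eqref{eq:transfer}, the words outside $E_n''$ contribute at most $C_h\sqrt{2\eps}$.

Fix an integer $k_0\ge\max\{h,h_0\}$. Let $w\in E_n''$ with $H(w)\le h$, and let $k\ge k_0$ and $1\le a<n$. If $Y(B_a)\ge-k$, then $H(A_a)\le h+k$ and $Y(A_a)\le z+k$, so~\eqref{eq:stable} gives $H(B_aA_a)\le6k$. Therefore
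\begin{equation}\label{eq:count}
\#\{1\le a<n:Y(B_a)\ge-k\}\le N_{6k}(w).
\end{equation}
By~\eqref{eq:tie}, the words with $Y(B_a)\ge-k_0$ for some $a\in[R,n-R]$ contribute at most $C(k_0+\log R)^5R^{-1/2}$. For the other words, \eqref{eq:count} bounds the sum in the statement by the rotation invariant function
\[
\Gamma(w)=\sum_{k>k_0}(\psi_{k-1}-\psi_k)N_{6k}(w).
\]
By~\eqref{eq:transfer} and Lemma~\ref{lem:green}, they contribute at most $C_h\big(C_\eps\sum_{k>k_0}(6k)^p(\psi_{k-1}-\psi_k)\big)^{1/2}$. Let $R\to\infty$, then $k_0\to\infty$ using~\eqref{eq:psi}, and finally $\eps\to0$.
\end{proof}

\section{Proofs}\label{sec:proofs}

Let $w(x)$ be the word formed by the displacements along the ancestral line of $x$. Then $V(x)=s(w(x))$ and
\[
\EE\big[\#\{x:|x|=j,\ w(x)\in\cD\}\big]=\mu_j(\cD).
\]
Let $\cF_k$ be the $\sigma$-field generated by the first $k$ generations.

\subsection{The explicit scale}

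Assumptions~\ref{as:1} and~\ref{as:2} hold in this subsection, and $\lambda,z,t_n$ are as in Section~\ref{sec:rot}. By~\eqref{eq:shift}, the lemmas of that section also apply to words of length $n-d$ with the same threshold $t_n$, and with $m^{-d}\lambda$ in place of $\lambda$.

\begin{lem}\label{lem:local}
For every $\eps>0$ there are $h_1,\ell_0,K_0$ such that, for every $K$ and all sufficiently large $n$, the following event has probability at least $1-\eps$. Each $x'$ with $|x'|=n$ and $V(x')\ge t_n$ has an ancestor $x\le x'$ with
\[
|x|>n-\ell_0,\qquad w(x)\in\cR^{h_1,K},\qquad|V(x')-V(x)|\le\ell_0K_0 .
\]
\end{lem}

\begin{proof}
Suppose that $|x'|=n$, $V(x')\ge t_n$ and $H(w(x'))\in(k-1,k]$ for an integer $k\ge2+|z|$. Write $w(x')=AB$ with $Y(B)=H(w(x'))$. Then $H(B)\le k$, $H(A)\le0$ and $Y(A)\le z-k+1$.

By~\eqref{eq:tie}, the expected number of such $x'$ with $|A|,|B|\ge k^{14}$ is at most $Ck^{-2}$. In the other case, one of at most $2k^{14}$ specified generations contains a particle whose word has $H\le1$ and $Y\le z-k+1$. By~\eqref{eq:ballot} this has probability at most $Ck^{16}e^{-k}$.

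Summing over $k$, we find $h$ such that, with probability at least $1-\eps/2$, all $x'$ with $|x'|=n$ and $V(x')\ge t_n$ have $H(w(x'))\le h$. Now apply Lemma~\ref{lem:last} with $\eps/2$ and take the first moment.
\end{proof}

Given $h,\ell_0,K$ and $n$, call a particle $x$ a \emph{seed} if
\[
n-\ell_0<|x|\le n,\qquad w(x)\in\cR^{h,K},\qquad V(x)\ge t_n .
\]
Put $C_*=\ell_0\sup_j\mu_j(H\le h)$. This is finite by~\eqref{eq:ballot}, and it bounds the expected number of seeds for all $n$ and $K$. Let $\Delta'$ be the number of pairs of distinct seeds $x\le x'$. The branching property gives
\begin{equation}\label{eq:nested}
\EE[\Delta']\le C_*\ell_0m^{\ell_0}\bF(K).
\end{equation}
We abbreviate $\limsup_{K\to\infty}\limsup_{n\to\infty}$, with $K$ running through the integers, to $\Lim$.

\begin{lem}\label{lem:apart}
Fix $h$ and $\ell_0$. Let $\Delta_k$ be the number of seeds $x$ for which there is a seed $x'\ne x$ with $V(x')\ge V(x)$ and $|x\wedge x'|\ge k$. Then $\lim_{k\to\infty}\Lim\EE[\Delta_k]=0$.
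\end{lem}

\begin{proof}
By~\eqref{eq:nested} we may ignore those $x'$ that are ancestors or descendants of $x$. It suffices to count the seeds $x$ in one generation $n'=n-\ell$, where $\ell<\ell_0$.

We use the size-biased tree of~\cite{LPP}. The expected number of particles $x$ in generation $n'$ with a given property is the $\mu_{n'}(\ud w)$-integral of the probability of that property in the following model. The line of $x$ has displacements $w$. The proper ancestors of $x$ have iid numbers of children, with law $i\PP[Z_1=i]/m$. The children off the line make independent steps and start independent copies of the BRW.

Suppose that $x'$ leaves the line of $x$ after generation $a$, where $k\le a<n'$, and put $j=n'-a$. The displacements of $x'$ after generation $a$ form a word in $\cR^{h,K}$ with sum at least $s(B_a)$ and length $j+d\ge1$, where $|d|<\ell_0$. For each child off the line, the expected number of such $x'$ is at most
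\[
q_a=\sum_{|d|<\ell_0,\ j+d\ge1}\mu_{j+d}\big(\cR^{h,K}\cap\{s\ge s(B_a)\}\big).
\]
So the probability that some $x'$ exists is at most $\min\{1,\sum_{k\le a<n'}\psi(q_a)\}$.

Clearly $q_a\le Cm^j\bF(K)$. The terms with $j<k$ therefore vanish as $K\to\infty$, uniformly in $w$ and $n$. For the other terms, \eqref{eq:ballot} gives $\mu_i(H\le h,Y\le y)\le Ce^{y/2}$ for all $i$ and $y$. Together with~\eqref{eq:compare} this yields $q_a\le C(e^{Y(B_a)/2}+m^{-j/2})$. By concavity of $\psi$,
\[
\sum_{a=k}^{n'-k}\psi(q_a)\le C\sum_{a=k}^{n'-k}\psi\big(e^{Y(B_a)/2}\big)+C\sum_{j\ge k}\psi(m^{-j/2}),
\]
with $C$ independent of $k$ and $K$. Integrate over the words with $H(w)\le h$ and $s(w)\ge t_n$, which have measure at most $C_*$. Lemma~\ref{lem:repel} and~\eqref{eq:psi} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that~\eqref{eq:crit} implies convergence.

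\emph{Step 1: the test function.} Let $t_n(y)$ be the endpoint of the half-line $\{g_n>y\}$. By~\eqref{eq:crit} and Lemma~\ref{lem:ratio}, $\Lambda_n(t_n(y))\to e^{-y}$. By~\eqref{eq:shift}, $t_n(y')-t_n(y)\to\infty$ for $y'>y$, and
\begin{equation}\label{eq:vague}
\frac{m^{n-d}}{n-d}\PP[g_n(S_{n-d}+u)>y]\to m^{-d}e^{-y}\qquad\text{for all }d,u,y.
\end{equation}
Fix $f\in C_c^+$ and put $f_n=f\circ g_n$. Choose $\lambda$ such that $f=0$ on $(-\infty,1-\log\lambda]$, and let $t_n=t_n(-\log\lambda)$. For every $u>0$ we have $f_n=0$ on $(-\infty,t_n+u]$ for large $n$. Moreover
\begin{equation}\label{eq:modulus}
\omega_n(u):=\sup_{|t-t'|\le u}|f_n(t)-f_n(t')|\to0 .
\end{equation}
To see this, partition $(-\infty,\infty]$ by finitely many points $y_i$ into intervals on which $f$ oscillates little. For large $n$ the points $t_n(y_i)$ are more than $u$ apart, so $g_n(t)$ and $g_n(t')$ lie in the same or in adjacent intervals.

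With $\Phi_n=\sum_{|x|=n}f_n(V(x))$ and $I$ as in~\eqref{eq:I}, we have to prove that $\EE[e^{-\Phi_n}]\to\EE[e^{-WI}]$.

\emph{Step 2: first moments.} For $d,\ell\ge0$ and $u\in\R$ put
\[
\Theta_n(d,\ell,u)=\int_{\cR^{h,K}}\phi_\ell\big(f_n(s(w)+u)\big)\,\mu_{n-d}(\ud w).
\]
The integrand is rotation invariant and takes values in $[0,1]$. For large $n$ it vanishes unless $s(w)\ge t_n$. Hence
\[
\Theta_n(d,\ell,u)=\frac1{n-d}\int N^{h,K}(w)\,\phi_\ell\big(f_n(s(w)+u)\big)\,\mu_{n-d}(\ud w).
\]
With $N^{h,K}$ replaced by $1$, the right side tends to $m^{-d}I_\ell$, by~\eqref{eq:vague}. So~\eqref{eq:atmost} gives, for every $h$,
\begin{equation}\label{eq:upper}
\Lim\Theta_n(d,\ell,u)\le m^{-d}I_\ell .
\end{equation}
Fix $\eps>0$ and take $h_1,\ell_0,K_0$ from Lemma~\ref{lem:local}. Increase $\ell_0$ so that $I'=\sum_{\ell<\ell_0}m^{-\ell}I_\ell\ge I-\eps$. By~\eqref{eq:atleast} we can then fix $h\ge h_1$ such that
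\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\sum_{\ell<\ell_0}\Theta_n(\ell,\ell,0)\ge I'-\eps\qquad\text{for every }K.
\end{equation}

\emph{Step 3: reduction to seeds.} Let $Z(x)$ be the number of particles $x'\ge x$ in generation $n$, and put
\[
\Sigma_n=\sum_{x\text{ seed}}Z(x)f_n(V(x)).
\]
Let $n$ be large, and suppose that $\Delta'=0$ and that the event of Lemma~\ref{lem:local} occurs. Each $x'$ in generation $n$ with $f_n(V(x'))>0$ has $V(x')>t_n+\ell_0K_0$, so it descends from exactly one seed. Then
\[
|\Phi_n-\Sigma_n|\le\sum_{x\text{ seed}}\ \sum_{x'\ge x,\,|x'|=n}\omega_n\big(|V(x')-V(x)|\big).
\]
The right side has mean at most $C_*m^{\ell_0}\max_{\ell<\ell_0}\EE[\omega_n(|S_\ell|)]$. This tends to $0$ by~\eqref{eq:modulus} and dominated convergence. In view of~\eqref{eq:nested},
\begin{equation}\label{eq:reduce}
\Lim\big|\EE[e^{-\Phi_n}]-\EE[e^{-\Sigma_n}]\big|\le\eps .
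\end{equation}

\emph{Step 4: Poisson approximation.} Fix $k$. For a particle $o$ in generation $k$, let $\Sigma_n(o)$ be the part of $\Sigma_n$ that comes from the seeds $x\ge o$. Put
\[
\alpha_o=\EE\big[1-e^{-\Sigma_n(o)}\,\big|\,\cF_k\big],\qquad
\bar\alpha_o=\EE\Big[\sum_{x\ge o,\ x\text{ seed}}\big(1-e^{-Z(x)f_n(V(x))}\big)\,\Big|\,\cF_k\Big].
\]
The difference between the two random variables under the expectations is non-negative. It is zero if no seed descends from $o$, and otherwise at most the number of such seeds minus one. Every seed descending from $o$, except possibly a highest one, is counted in $\Delta_k$. Hence $\alpha_o\le\bar\alpha_o$ and
\begin{equation}\label{eq:alpha}
\EE\sum_{|o|=k}(\bar\alpha_o-\alpha_o)\le\EE[\Delta_k].
\end{equation}
Since $\cR^{h,K}$ is closed under taking suffixes,
\[
\bar\alpha_o\le\sum_{\ell<\ell_0}\Theta_n(k+\ell,\ell,V(o))\le C_* .
\]
Put $W_k=m^{-k}Z_k$. By~\eqref{eq:upper} and the reverse Fatou lemma,
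\[
\Lim\EE\Big[\Big(\sum_{|o|=k}\bar\alpha_o-W_kI'\Big)^+\Big]=0,\qquad\Lim\EE\sum_{|o|=k}\bar\alpha_o^2\le m^{-k}I^2 .
\]
On the other hand, $\EE\sum_o\bar\alpha_o=\sum_{\ell<\ell_0}\Theta_n(\ell,\ell,0)$ for large $n$, and $\EE[W_k]=1$. So~\eqref{eq:lower} gives
\[
\Lim\EE\Big|\sum_{|o|=k}\bar\alpha_o-W_kI'\Big|\le\eps .
\]
By the branching property $\EE[e^{-\Sigma_n}]=\EE\prod_o(1-\alpha_o)$. The product differs from $\exp\{-\sum_o\alpha_o\}$ by at most $\sum_o\alpha_o^2$. Combining these facts with~\eqref{eq:reduce} and~\eqref{eq:alpha},
\[
\limsup_{n\to\infty}\big|\EE[e^{-\Phi_n}]-\EE[e^{-W_kI}]\big|\le3\eps+m^{-k}I^2+\Lim\EE[\Delta_k].
\]
Let $k\to\infty$, using Lemma~\ref{lem:apart}, and then $\eps\to0$. This proves that~\eqref{eq:crit} is sufficient.

\emph{Step 5: the remaining assertions.} For every $\lambda$ there are $t_n$ with $\Lambda_n(t_n)\to\lambda$. Squeezing the half-line $\{-\log\Lambda_n>y\}$ between the corresponding half-lines shows that $g_n=-\log\Lambda_n$ satisfies~\eqref{eq:crit}. This gives (i).

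Put $\varphi(\lambda)=\EE[e^{-vW\lambda}]$. This function is continuous and strictly decreasing on $[0,\infty]$, where $\varphi(\infty)=\PP[W=0]=\lim_n\PP[Z_n=0]$. By (i), the probability that no particle of generation $n$ has $\Lambda_n(V(x))<\lambda$ tends to $\varphi(\lambda)$ for each $\lambda\in(0,\infty)$. By monotonicity, $\PP[M_n<t_n]\to\varphi(\lambda)$ along any subsequence on which $\Lambda_n(t_n)\to\lambda\in[0,\infty]$. For $\lambda=\infty$ we also use $\PP[M_n<t_n]\ge\PP[Z_n=0]$. This proves (ii).

The uniform estimate in (ii) extends by monotone limits to all upper half-lines, including $\emptyset$ and $\R$. If $\sum_{|x|=n}\delta_{g_n(V(x))}\Rightarrow\Pp$, apply it to $\{g_n>y\}$. We obtain $\varphi\big(m^n\PP[g_n(S_n)>y]/n\big)\to\varphi(e^{-y})$, and~\eqref{eq:crit} follows.
\end{proof}

\subsection{Sharpness of the moment condition}

We use three known facts. They concern a supercritical BRW $U$ in the boundary case, that is,
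\[
\EE\sum_{|x|=1}e^{-U(x)}=1,\qquad\EE\sum_{|x|=1}U(x)e^{-U(x)}=0 .
\]
We only need them for bounded, non-lattice displacements.
\begin{itemize}
\item[(a)] $\sum_{|x|=k}e^{-U(x)}\to0$ almost surely~\cite{Lyo}.
\item[(b)] If $\Xi=\sum_{|x|=1}e^{-U(x)}$ has $\EE[\Xi(\log^+\Xi)^2]=\infty$, then $\sum_{|x|=k}U(x)e^{-U(x)}\to0$ almost surely~\cite[Theorem 1.1]{Chen}.
\item[(c)] If the number of children is bounded, then for all large $u$, by~\cite[Proposition 1.3]{Aid},
\[
\limsup_{n\to\infty}\PP\Big[\min_{|x|=n}U(x)<\tfrac32\log n-u\Big]\le Cue^{-u}.
\]
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We put $\pi_n(-\infty)=1$. Suppose first that $X$ has a bounded density with compact support. We claim that
\begin{equation}\label{eq:bounded}
\Lambda_n(M_n)\to\infty\qquad\text{in probability.}
\end{equation}
Let $\kappa(\theta)=\log(m\EE[e^{\theta X}])$. As $X$ has no atom at the top of its support, $\theta\kappa'(\theta)-\kappa(\theta)$ increases from $-\log m$ to $\infty$ on $(0,\infty)$. Let $\theta$ be its zero. Then $U(x)=|x|\kappa(\theta)-\theta V(x)$ is in the boundary case, and (b) applies because $\Xi$ is at least a positive constant times $Z_1$.

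The bound in (c) also holds for our offspring law. Indeed, among the laws on $\{0,1,\dots\}$ with mean $m$, the one carried by $\{\lfloor m\rfloor,\lceil m\rceil\}$ has the smallest generating function on $[0,1]$, by convexity. The probability $\PP[M_{n+1}\le t]$ is the generating function evaluated at $\PP[M_n+X\le t]$, with $X$ independent of $M_n$. By induction, this bounded offspring law gives the stochastically largest $M_n$.

Fix $y\in\R$. By (a), $\min_{|x|=k}U(x)\to\infty$. So almost surely, for all large $k$, (c) applies to the subtrees of generation $k$ and gives
\[
\limsup_{n\to\infty}\PP\Big[\min_{|x|=n}U(x)<\tfrac32\log n+y\ \Big|\ \cF_k\Big]\le C\sum_{|x|=k}(U(x)-y)e^{y-U(x)} .
\]
The right side tends to $0$ by (a) and (b). By the reverse Fatou lemma, $\PP[M_n>t_n]\to0$ for $t_n=(n\kappa(\theta)-\frac32\log n-y)/\theta$.

By exponential tilting, $\Lambda_n(t_n)=n^{-1}\EE[e^{\widetilde S_n};\widetilde S_n\le\frac32\log n+y]$. Here $\widetilde S_n$ is a centred walk whose steps have a bounded density and a finite variance $\sigma^2$. The local limit theorem gives $\Lambda_n(t_n)\to e^y/\sqrt{2\pi\sigma^2}$. Since $y$ is arbitrary, \eqref{eq:bounded} follows.

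We now construct the law of $X$. Let $F_1$ be uniform on $[0,1]$, $n_0=0$ and $\eps_0=1/2$. Given $F_i$, use~\eqref{eq:bounded} to choose $n_i>n_{i-1}$ such that $\PP[\Lambda_{n_i}(M_{n_i})\le i+1]\le1/i$ for the step law $F_i$. Choose $0<\eps_i\le\eps_{i-1}/2$ with $2\eps_in_im^{n_i}\le1/i$, and put
\[
F_{i+1}=(1-\eps_i)F_i+\eps_i\,\mathrm{Unif}[b_i,b_i+1],\qquad b_i=i\log(1/\eps_i).
\]
The laws $F_i$ converge in total variation to a law $F$, which is at distance at most $2\eps_i$ from $F_i$. Under $F$ we have $\EE[e^{\theta X}]\ge\frac12\eps_i^{1-\theta i}$ for all $i$, so Assumption~\ref{as:1} holds.

Passing from $F_i$ to $F$ changes $\Lambda_{n_i}$ by at most $2\eps_im^{n_i}\le1$. The two branching random walks can be coupled to agree up to generation $n_i$ with probability at least $1-2\eps_in_im^{n_i}$. Hence $\PP[\Lambda_{n_i}(M_{n_i})\le i]\le2/i$ under $F$, as required.
\end{proof}

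\subsection{Regular log-slowly varying tails}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function $L=L_0-\log c+o(1)$ is slowly varying, so Assumptions~\ref{as:1} and~\ref{as:2}(B) hold. The two monotonicity conditions make $L_0$ eventually continuous. Thus, for both normalisations, \eqref{eq:crit} follows once we show that
\[
\PP[S_n>t]\sim n\bF(t)\qquad\text{whenever }t=t_n\text{ and }m^n\bF(t_n)\text{ has a limit in }(0,\infty).
\]
Here $L_0(t)\sim n\log m$. By Potter's bounds, $t$ grows faster than every power of $n$, and $L_0(t/(2n^3))\ge\sqrt n$ for large $n$.

For the lower bound,
\[
\PP[S_n>t]\ge n\bF(t+t/n^2)\,\PP[-t/n^3\le X\le t]^{n-1}.
\]
The last factor tends to $1$ by the tail assumptions. Also $0\le L_0(t+t/n^2)-L_0(t)\le L_0(t)/n^2\to0$, so the right side is asymptotic to $n\bF(t)$.

For the upper bound let $u\in\{t/2,t\}$, $\gamma\in(0,1)$ and $\theta=\gamma L_0(u)/u$. For $u/n^3\le y\le u$ we have $\theta y\le\gamma L_0(y)$. Therefore
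\begin{equation}\label{eq:trunc}
\EE[e^{\theta X^+};X\le u]\le1+\int_0^u\theta e^{\theta y}\bF(y)\,\ud y\le e^{\theta u/n^3}+Cne^{-(1-\gamma)\sqrt n}=1+O(n^{-2}).
\end{equation}
Taking $u=t/2$ and $\gamma=3/4$ gives $\PP[S_n>t,\ \max_iX_i\le t/2]\le Ce^{-3L_0(t/2)/2}=o(m^{-n})$. Clearly $\PP[\max_iX_i>t]\le n\bF(t)$.

For the remaining case take $\gamma=2(1-2^{-\xi})<1$. For $0\le y\le t/2$, convexity gives
\[
L_0(t)-L_0(t-y)\le L_0(t)\big(1-(1-y/t)^\xi\big)\le\gamma L_0(t)y/t .
\]
With $\theta=\gamma L_0(t)/t$ it follows that $\bF(\max\{t/2,t-y\})\le(1+o(1))\bF(t)e^{\theta y}$, uniformly in $y\ge0$. Single out a step in $(t/2,t]$ and put $S^+=X_1^++\dots+X_{n-1}^+$. Then
\[
\PP\big[S_n>t,\ t/2<\max_{i\le n}X_i\le t\big]\le n\bF(t)\,\EE\Big[(1+o(1))e^{\theta S^+}-1;\ \max_{i<n}X_i\le t\Big].
\]
This is $o(n\bF(t))$, by~\eqref{eq:trunc} with $u=t$.
\end{proof}

\end{document}
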